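\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cart}{\mathbin{\square}}

\title{Edge cuts below twice the minimum degree\\ under non-negative Bakry--\'Emery curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected locally finite simple graph with non-negative Bakry--\'Emery curvature and minimum degree $\delta$. Chen, Liu, and Yang determined when $G$ has an edge cut with fewer than $\delta$ edges. We treat cuts of almost twice this size. For large $\delta$, a cut with at most $2\delta-12$ edges either isolates a vertex or is a matching, and a cut with at most $2\delta-7$ edges whose shores are not too small forces $G$ to be the Cartesian product of a path and a finite graph, up to explicit changes in the end layers. Both bounds are best possible. For every $\delta$, the same conclusions hold with the bounds $2\delta-14$ and $\frac43\delta-9$. We also classify the non-negatively curved regular graphs of degree at least $14$ that are not super edge-connected.
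\end{abstract}

\section{Introduction}

A lower bound on discrete Ricci curvature is a local condition, but it limits how cheaply a graph can be disconnected. For Bakry--\'Emery curvature \cite{BE,LY}, Horn, Purcilly, and Stevens \cite{HPS} proved a result of this kind for vertex cuts. For edge cuts the following is known. Here and below, graphs are connected, locally finite and simple, $\delta$ is the minimum degree, and $P_I$ is the path on an interval $I\subseteq\Z$.

\begin{theorem}\label{thm:known}
Let $G$ have non-negative Bakry--\'Emery curvature.
\begin{enumerate}[(i)]
\item \textup{(Chen, Koolen, and Liu \cite{CKL})} Every edge cut of $G$ has at least $\delta-1$ edges.
\item \textup{(Chen, Liu, and Yang \cite{CLYang})} If some cut has $\delta-1$ edges, then $G$ is $P_\Z\cart K_{\delta-1}$, the square $P_\Z^2$, or the lexicographic product $P_\Z[K_2]$.
\end{enumerate}
\end{theorem}

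Part (ii), whose proof is computer-assisted, says nothing about cuts with $\delta$ or more edges. We show that the product structure persists almost up to size $2\delta$, also in finite graphs, and we find the exact point at which it breaks down when $\delta$ is large.

A \emph{cut} is the set $F=E(L,R)$ of edges between the two parts of a partition of the vertex set into non-empty \emph{shores} $L$ and $R$. It is \emph{nontrivial} if each shore has at least two vertices. Let $H$ be a finite graph and let $I\subseteq\Z$ be a finite or infinite interval with $|I|\ge2$. A \emph{capped cylinder} over $H$ is obtained from $P_I\cart H$ by changing each end layer, if there is any, as follows. First add a possibly empty matching of new edges inside the layer. Then possibly add one new vertex, the \emph{apex}, joined to some vertices of the layer that this matching misses. A \emph{section} is the set of edges between two consecutive layers.

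\begin{theorem}\label{thm:main}
There is an absolute constant $\delta_0$ with the following property. Let $G$ have non-negative Bakry--\'Emery curvature and minimum degree $\delta\ge\delta_0$, and let $F$ be a nontrivial cut of $G$.
\begin{enumerate}[(i)]
\item If $|F|\le2\delta-12$, then $F$ is a matching.
\item If $|F|\le2\delta-7$ and each shore has at least $|F|+3$ vertices, then $G$ is a capped cylinder and $F$ is a section.
\end{enumerate}
For every $\delta\ge\delta_0$, part (i) fails with $2\delta-11$ and part (ii) fails with $2\delta-6$.
\end{theorem}

In particular, if both shores in (ii) are infinite, then $G\cong P_\Z\cart H$ with $|V(H)|=|F|$. This is a discrete counterpart of the Cheeger--Gromoll splitting theorem \cite{CG}. Part (ii) needs some lower bound on $\delta$, since it fails for $P_\Z[K_3]$, where $\delta=8$. With smaller bounds on $|F|$, no assumption on $\delta$ is needed.

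\begin{theorem}\label{thm:all}
Let $G$ have non-negative Bakry--\'Emery curvature, and let $F$ be a nontrivial cut.
\begin{enumerate}[(i)]
\item If $|F|\le2\delta-14$, then $F$ is a matching.
\item If $|F|\le\frac43\delta-9$ and each shore has at least $|F|+2$ vertices, then $G$ is a capped cylinder and $F$ is a section.
\end{enumerate}
\end{theorem}

For $\delta\ge24$, Theorem~\ref{thm:all}(ii) contains Theorem~\ref{thm:known}(ii). Indeed, the shores of a cut with $\delta-1$ edges have at least $\delta+1$ vertices, and the only capped cylinder of minimum degree $\delta$ over a graph on $\delta-1$ vertices is $P_\Z\cart K_{\delta-1}$. We do not recover Theorem~\ref{thm:known}(ii) for smaller $\delta$. We have not computed $\delta_0$, and we do not determine the optimal bounds for $\delta<\delta_0$.

A graph is \emph{super edge-connected} if it has no nontrivial cut with at most $\delta$ edges. This property was proved in \cite{CKL} for amply regular graphs with $\beta>1$ other than the quadrangle. For regular graphs of non-negative curvature we obtain the full list of exceptions. The \emph{cocktail party graph} on $\delta$ vertices is $K_\delta$ minus a perfect matching.

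\begin{corollary}\label{cor:regular}
Let $G$ be $\delta$-regular with $\delta\ge14$. Then $G$ has non-negative Bakry--\'Emery curvature and is not super edge-connected if and only if it is $P_\Z\cart K_{\delta-1}$, or $K_2\cart K_\delta$, or a $\delta$-regular capped cylinder over the cocktail party graph on $\delta$ vertices.
\end{corollary}

Following \cite{CKL,CLYang}, we organize the proof by the largest number $t$ of cut edges at a vertex, and we extend a matching cut layer by layer. The main new point is that the number of cut edges at a vertex obeys an approximate maximum principle along the cut. We apply it to several neighboring cuts at once. No computer calculation is used.

\textbf{Related work on Ollivier Ricci curvature.}
For Lin--Lu--Yau curvature, Chen, Liu, and You \cite{CLYou} showed that positive curvature excludes cuts with fewer than $\delta$ edges. Liu and Xia \cite{LX} classified such cuts under non-negative curvature, and Zhou and Zhang \cite{ZZ} gave further quantitative bounds. Hua and M\"unch \cite{HM} studied graphs with two ends and non-negative Ollivier curvature, and pointed out that a strict splitting theorem fails for graphs in general.

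\section{Preliminaries}

Let $G=(V,E)$. We write $N(x)$ and $N_2(x)$ for the sets of vertices at distance one and two from $x$, and put $d(x)=|N(x)|$ and $d_S(x)=|N(x)\cap S|$. The number of edges between disjoint sets $S,S'$ is $e(S,S')$, and $\partial S=E(S,V\setminus S)$. For finite $S$,
\begin{equation}\label{eq:small}
|\partial S|\ge|S|(\delta+1-|S|).
\end{equation}

Put $\Delta f(x)=\sum_{y\in N(x)}(f(y)-f(x))$, $2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f$, and $2\Gamma_2(f)=\Delta\Gamma(f,f)-2\Gamma(f,\Delta f)$. The graph has \emph{non-negative Bakry--\'Emery curvature} if $\Gamma_2(f)\ge0$ everywhere for every $f$. We use the curvature matrix of \cite{CKLP} in the form given in \cite[Proposition 2.1]{CLYang}, multiplied by four.

\begin{proposition}
For $x\in V$, $z\in N_2(x)$ and distinct $y,y'\in N(x)$, put $k_z=|N(z)\cap N(x)|$ and
\[
\omega(y,y')=\one_{yy'\in E}+\sum_{z\in N_2(x)\cap N(y)\cap N(y')}\frac1{k_z}.
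\]
Then $G$ has non-negative Bakry--\'Emery curvature if and only if, for every $x$, the form
\begin{equation}\label{eq:Q}
Q_x(u)=2\Bigl(\sum_yu_y\Bigr)^2+4\sum_{\{y,y'\}}\omega(y,y')(u_y-u_{y'})^2-\sum_y\bigl(d(x)-3+d_{N_2(x)}(y)\bigr)u_y^2
\end{equation}
on $\R^{N(x)}$ is positive semidefinite.
\end{proposition}

We also write $Q_x$ for the associated bilinear form. For disjoint $Y,P\subseteq N(x)$, let $\omega(Y,P)$ be the sum of $\omega$ over $Y\times P$. Then
\begin{equation}\label{eq:bil}
Q_x(\one_Y,\one_P)=2|Y||P|-4\omega(Y,P).
\end{equation}
From now on $G$ has non-negative curvature, so $Q_x(u,u')^2\le Q_x(u)Q_x(u')$. The identities below, however, hold in every graph.

Let $F=E(L,R)$ be a finite cut and put $D=2\delta-|F|$. Let $h(v)$ be the number of edges of $F$ at $v$. The \emph{interior} $L^\circ$ consists of the vertices of $L$ with $h=0$, and $B=L\setminus L^\circ$ is the \emph{boundary} of $L$. Define $R^\circ$ and $C=R\setminus R^\circ$ in the same way. For $x\in B$, put
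\[
X=N(x)\cap L,\qquad Y=N(x)\cap R,\qquad t=h(x),\qquad g=\sum_{y\in Y}h(y)-t,
\]
\[
\pi_x=\sum_{v\in X}\bigl(t-h(v)\bigr),\qquad
\Lambda_x=\sum_{z\in N_2(x)\cap R}\frac{(d_X(z)-d_Y(z))^2}{k_z}.
\]
The same notation applies with the shores exchanged. The next lemma uses the two-valued test vectors of \cite{HPS} and \cite[Lemma 3.1]{CKL}.

\begin{lemma}\label{lem:basic}
Let $x\in B$, $d=d(x)$ and $\tau=t(d-t)/d$. Then $g\le|F|-t$, and
\begin{align}
0\le Q_x(\one_Y)&=t^2+3\sum_{y\in Y}h(y)-\pi_x-\Lambda_x-\sum_{z\in N_2(x)\cap L}\frac{4d_Y(z)^2}{k_z},\label{eq:id}\\
Q_x(\one_Y)&\le3t^2+3t-2t\delta+5g+\frac{4t}{t+1}\bigl(|F|-t-g\bigr),\label{eq:crude}\\
\tau(d+\delta-3-2\tau)&\le5\bigl(|F|-t\bigr).\label{eq:tau}
\end{align}
\end{lemma}

\begin{proof}
Write $N_2=N_2(x)$, $q=|X|$, $a=e(X,Y)$ and $c=e(X,N_2\cap R)$. Then
\[
g=a+e(Y,N_2\cap L),\qquad\sum_{v\in X}h(v)=a+c,\qquad t+g+c\le|F|.
\]
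Put $\Omega=\omega(X,Y)=a+\sum_{z\in N_2}d_X(z)d_Y(z)/k_z$. By \eqref{eq:Q},
\[
Q_x(\one_Y)=2t^2-t(d-3)+4\Omega-e(Y,N_2).
\]
The contribution $4d_X(z)d_Y(z)/k_z-d_Y(z)$ of a vertex $z\in N_2$ equals both $d_X(z)-(d_X(z)-d_Y(z))^2/k_z$ and $3d_Y(z)-4d_Y(z)^2/k_z$. Using the first expression on $R$ and the second on $L$ gives \eqref{eq:id}.

Since $d_Y(z)\le t$, we have $\Omega\le g+tc/(t+1)$. Also $e(Y,N_2)\ge t(\delta-t)-a$ and $a\le g$. This gives \eqref{eq:crude}.

Finally, $e(X,N_2)\ge q(\delta-q)-a$, so
\[
0\le Q_x(q\one_Y-t\one_X)\le4d^2\Omega+(q^2+t^2)a-tq\bigl((d-3)d+\delta d-2tq\bigr).
\]
Dividing by $d^2$ and using $a\le\Omega\le|F|-t$ gives \eqref{eq:tau}.
\end{proof}

\begin{lemma}\label{lem:two}
If $h(x)=2$, then $\pi_x\ge D-2$ and $\Lambda_x\ge\frac13(D-2)+\frac23e(Y,R^\circ)$. If also $h\le2$ everywhere and $D\ge5$, then $\pi_x+\Lambda_x<4+3\sum_{y\in Y}h(y)$.
\end{lemma}

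\begin{proof}
The first bound follows from $\sum_{v\in X}h(v)\le|F|-2$. Next, $e(Y,N_2(x)\cap R)\ge2\delta-4-g$ and $e(X,N_2(x)\cap R)\le|F|-2-g$. Hence the sum of $d_Y(z)-d_X(z)$ over $N_2(x)\cap R$ is at least $D-2$. As $d_Y(z)\le2$, each term of $\Lambda_x$ is at least $(d_Y(z)-d_X(z))/3$, and for $z\in R^\circ$ it equals $d_Y(z)$. This gives the second bound.

Suppose that the last inequality fails. By \eqref{eq:id}, $Q_x(\one_Y)=0$ and no vertex of $N_2(x)\cap L$ has a neighbor in $Y$. Since $\pi_x\ge3$ and $e(X,Y)\le2$, some $v\in X$ has $h(v)\le1$ and no neighbor in $Y$. Then $\omega(\{v\},Y)\le2/3$, so $Q_x(\one_Y,\one_v)>0$ by \eqref{eq:bil}. This contradicts positive semidefiniteness.
\end{proof}

Suppose that $F$ is a matching and $bc\in F$. A neighbor $y\ne c$ of $b$ is \emph{paired} if an edge of $F$ joins it to a neighbor of $c$, and \emph{free} otherwise. Interior neighbors are free. Let $\alpha(b)$ and $\alpha(c)$ be the numbers of free neighbors of $b$ and $c$. The following computation comes from the proof of \cite[Lemma 3.4]{CLYang}.

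\begin{lemma}\label{lem:match}
We have $Q_b(\one_c)=4-\alpha(b)-\alpha(c)$. Moreover, $Q_b(\one_c,\one_y)$ is $0$ if $y$ is paired and $2$ if $y$ is free. Consequently, $\alpha(b)+\alpha(c)\le3$.
\end{lemma}

\begin{proof}
The vertices $b$ and $c$ have the same number of paired neighbors. At the root $b$, the weight $\omega(c,y)$ is $1/2$ for paired $y$ and $0$ for free $y$. Both identities now follow from \eqref{eq:Q} and \eqref{eq:bil}. If $\alpha(b)+\alpha(c)\ge4$, we may assume that $b$ has a free neighbor $y$. Then $Q_b(\one_c)\le0$ and $Q_b(\one_c,\one_y)\ne0$, which is impossible.
\end{proof}

\section{Proof of the main results}

Call a cut \emph{stable} if $h(v)\le d(v)/2$ for every $v$.

\begin{lemma}\label{lem:stable}
Let $F$ be a nontrivial cut with $|F|\le2\delta-7$ that is not stable. Then there are a nontrivial stable cut $F_0$ that is not a matching, with cut degrees $h_0$, and a vertex $v$ such that $|F|\ge|F_0|+d(v)-2h_0(v)>|F_0|$.
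\end{lemma}

\begin{proof}
Theorem~\ref{thm:known}(i) gives $\delta\ge6$. By \eqref{eq:small}, each shore of a nontrivial cut with at most $2\delta-7$ edges has at least $\delta$ vertices. Repeatedly move a vertex with $h>d/2$ to the other shore. Each move makes the cut smaller and keeps it nontrivial. Let $F_0$ be the final cut and $v$ the last vertex moved. The stated inequalities hold. If $F_0$ were a matching, they would give $|F|\ge(\delta-1)+(\delta-2)$.
\end{proof}

\subsection{Exclusion of \texorpdfstring{$t\ge2$}{t>=2} up to \texorpdfstring{$2\delta-14$}{2 delta - 14} edges}

\begin{proof}[Proof of Theorem~\ref{thm:all}(i)]
Suppose that $F$ is not a matching. By Lemma~\ref{lem:stable}, we may assume that $F$ is stable. We have $D\ge14$, and $\delta\ge13$ by Theorem~\ref{thm:known}(i). Choose $x$ with $t=h(x)\ge2$ maximal. Then $g\le t(t-1)$.

If $t=2$, Lemma~\ref{lem:two} gives both $\pi_x+\Lambda_x\ge12+4$ and $\pi_x+\Lambda_x<16$.

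The right side of \eqref{eq:crude} increases with $g$. If $t=3$, then $g\le6$ gives $Q_x(\one_Y)\le39-3D<0$. If $t=5$, then $g\le|F|-5$ gives $Q_x(\one_Y)\le65-5D<0$. If $t=4$, the bounds $g\le|F|-4$ and $g\le12$ give
\[
0\le Q_x(\one_Y)\le\min\{2\delta-30,\ 24-\tfrac85\delta\},
\]
so $\delta=15$.

It remains to exclude $(t,\delta)=(4,15)$ and $t\ge6$. Put $s=4$ or $s=6$, respectively. Since $s\le t\le d/2$, we have $\tau_s:=s(\delta-s)/\delta\le\tau\le d/4$. The left side of \eqref{eq:tau} increases with $\tau$ on $[0,d/4]$, so
\[
\tau_s(2\delta-3-2\tau_s)\le5(2\delta-14-s).
\]
For $(s,\delta)=(4,15)$ this reads $13948/225\le60$, which is false. For $s=6$ it reads $2\delta+972/\delta\le62+2592/\delta^2$. Here the left side exceeds $88$ and the right side is less than $78$.
\end{proof}

\subsection{Extending a matching cut}

\begin{lemma}\label{lem:step}
Let $F$ be a matching cut with $k\le2\delta-7$ edges and $R^\circ\ne\emptyset$. Suppose that $\emptyset\ne L'\subseteq L^\circ$, that $|L^\circ\setminus L'|\le2$, and that $F'=\partial L'$ is a matching. Then $L'=L^\circ$, and every $b\in B$ lies on edges $ab\in F'$ and $bc\in F$. With $\alpha'$ referring to $F'$, we have $\alpha(c)\le1$ and $\alpha'(a)\le1$. If $\alpha(c)=1$, then $\alpha(b)=\alpha'(b)=1$.
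\end{lemma}

\begin{proof}
Let $B_1$ consist of the vertices of $B$ incident with $F'$. Fix $b\in B_1$, with $ab\in F'$ and $bc\in F$. Then $a$ is free for $F$, and $c$ is free for $F'$. Let $S$ and $S'$ be the sets of the remaining neighbors of $b$ that are free for $F$ and for $F'$, respectively. By Lemma~\ref{lem:match},
\[
Q_b(\one_c)=3-|S|-\alpha(c),\qquad Q_b(\one_a)=3-|S'|-\alpha'(a),\qquad Q_b(\one_a,\one_c)=2.
\]
The product of the first two numbers is at least $4$, so $|S|+\alpha(c)\le1$ and $|S'|+\alpha'(a)\le1$. If both are equalities, then $\one_a-\one_c$ is in the kernel of $Q_b$, and Lemma~\ref{lem:match} gives $S=S'$. It follows that
\begin{equation}\label{eq:SS}
|S\cup S'|\le1,\qquad\text{and}\qquad S=S'=\emptyset\ \text{ if }\alpha(c)=1.
\end{equation}

It remains to show that $W=(B\setminus B_1)\cup(L^\circ\setminus L')$ is empty. We have $|B_1|\ge|F'|-2\ge\delta-3$, so $|W|\le k-(\delta-3)+2\le\delta-2$. The neighbors of $b\in B_1$ in $W$ lie in $S\cup S'$, so there is at most one. Each vertex of $W$ has at most one neighbor outside $W\cup B_1$. Hence
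\[
|W|(\delta-|W|)\le e(W,B_1)\le k\le2\delta-7,
\]
which forces $|W|\le1$. Suppose that $W=\{w\}$. Then $w$ has at least $\delta-1$ neighbors in $B_1$, and their partners in $C$ have $\alpha=0$ by \eqref{eq:SS}. All other vertices of $C$ have $\alpha\le1$, with at most one exception, which has $\alpha\le3$. Thus $|\partial R^\circ|\le k-(\delta-1)+2\le\delta-4$, contrary to Theorem~\ref{thm:known}(i).
\end{proof}

To iterate Lemma~\ref{lem:step}, we need the following property of $G$ and $k$.
\begin{enumerate}
\item[(M)] If $S$ is a shore of a matching cut with $k$ edges, $|S^\circ|\ge2$, and no vertex of $S\setminus S^\circ$ has two neighbors in $S^\circ$, then $\partial S^\circ$ is a matching.
\end{enumerate}
Since $|\partial S^\circ|\le k$, property (M) holds for $k\le2\delta-14$ by Theorem~\ref{thm:all}(i).

\begin{proposition}\label{prop:cyl}
In the situation of Lemma~\ref{lem:step}, assume that $|R^\circ|\ge2$ and that \textup{(M)} holds. Then $G$ is a capped cylinder and $F$ is a section.
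\end{proposition}

\begin{proof}
We have $\alpha\le1$ on $C$, so $\partial R^\circ$ is a matching by (M). Hence Lemma~\ref{lem:step} also applies with the shores exchanged, and every $c\in C$ has a neighbor in $R^\circ$. Thus $\alpha=1$ on $C$, and therefore $\alpha=\alpha'=1$ on $B$. In particular, $F$ induces an isomorphism between $H:=G[B]$ and $G[C]$.

Let $B'$ be the boundary of $L^\circ$. The matching $F'$ maps $H$ onto a spanning subgraph of $G[B']$. Since $\alpha'\le1$ on $B'$, each vertex of $B'$ lies on at most one edge outside $F'$ and this copy of $H$. If $|L^\circ\setminus B'|\le1$, then $B'$ is an end layer of the required form. Otherwise $\partial(L^\circ\setminus B')$ is a matching by (M). Then $F'$ satisfies the hypotheses of the proposition, so the first paragraph shows that $G[B']$ has no further edges, and we continue with $F'$. The same procedure applies in $R$. As $G$ is connected, the layers and apexes found in this way cover $V$.
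\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(ii)]
Put $k=|F|$. Since $k\ge\delta-1$, we have $\delta\ge24$ and $k\le2\delta-14$. So $F$ is a matching, (M) holds, and both interiors have at least two vertices. Lemma~\ref{lem:match} gives $|\partial L^\circ|+|\partial R^\circ|\le3k\le4\delta-27$. We may thus assume that $|\partial L^\circ|\le2\delta-14$. Then $\partial L^\circ$ is a matching, and Proposition~\ref{prop:cyl} applies with $L'=L^\circ$.
\end{proof}

\subsection{A maximum principle for large degree}

In this subsection and the next two, $\delta$ is sufficiently large. The implied constants are absolute, and \emph{almost all} means all but $O(1)$. A cut is \emph{tame} if $h=O(1)$. A \emph{cluster} is a set of $\delta+O(1)$ vertices, each with $O(1)$ neighbors outside the set. Every vertex of a cluster is adjacent to almost all of it.

\begin{lemma}\label{lem:max}
\begin{enumerate}[(a)]
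\item If $|\partial S|=O(\delta)$, then $\min\{d_S(v),d_{V\setminus S}(v)\}=O(1)$ for every $v$.
\item Let $F$ be tame and $T=\max_Lh$. If $x\in L$ and $h(x)=T$, then almost all neighbors of $x$ lie in $L$ and have $h=T$. In particular, $|F|\ge T\delta-O(1)$.
\item If a cluster $K$ lies in one shore of a tame cut, then $h=\max_Kh$ at almost all vertices of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{eq:tau} we have $d+\delta-3-2\tau\ge\delta$ and $\min\{t,d-t\}\le2\tau$. This gives (a). For a tame cut, \eqref{eq:id} gives $\pi_x\le O(1)$ whenever $h(x)\ge1$. In (b), all terms of $\pi_x$ are non-negative integers, so almost all vanish. For (c), argue in the same way at a vertex maximizing $h$ on $K$. Its neighbors outside $K$ contribute $O(1)$ to $\pi_x$.
\end{proof}

Suppose that the boundary $B$ of a shore $L$ has $O(\delta)$ vertices, each with $O(1)$ neighbors in $L^\circ$. Adapting a term from \cite{CLYang}, call a vertex of $L^\circ$ a \emph{hub} if more than half of its neighbors lie in $B$. Let $U$ be the set of hubs and put $L'=L^\circ\setminus U$. Then $|U|=O(1)$. By Lemma~\ref{lem:max}(a), each hub has $O(1)$ neighbors outside $B$, and $\partial L'$ is tame. Let $T'$ be the maximum of $d_{L'}$ on $B\cup U$, so that $T'=0$ exactly when $L'=\emptyset$.

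\begin{lemma}\label{lem:shore}
Let $F$ be tame, $T=\max_Lh$ and $|F|\le T\delta+O(1)$. Then $B$ is a cluster. Put $p=T'+|U|$. Every vertex of $B$ has at most $p$ neighbors in $L^\circ$. Almost all $x\in B$ are \emph{typical}, meaning that $h(x)=T$, $d_{L'}(x)=T'$, and $x$ is adjacent to every hub and to every vertex of $B$ with $h<T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:max}(b), $|B|=\delta+O(1)$, almost all vertices of $B$ have $h=T$, and these have $O(1)$ neighbors outside $B$. For any other $v\in B$, the bound $\pi_v\le O(1)$ gives $d_{L^\circ}(v)\le Td_B(v)+O(1)$. Hence $|\partial L^\circ|=O(\delta)$ and $d_B(v)\ge\delta/(T+1)-O(1)$, so $d_{L^\circ}(v)=O(1)$ by Lemma~\ref{lem:max}(a). Thus $B$ and $B\cup U$ are clusters. The rest follows from Lemma~\ref{lem:max}(c), applied to $B\cup U$ and $\partial L'$.
\end{proof}

\subsection{The case \texorpdfstring{$t\ge2$}{t>=2} up to \texorpdfstring{$2\delta-7$}{2 delta - 7} edges}

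\begin{proposition}\label{prop:two}
Let $F$ be a nontrivial cut with $|F|\le2\delta-7$ that is not a matching. Then:
\begin{enumerate}[(a)]
\item $|F|\ge2\delta-11$;
\item some shore has at most $\delta+O(1)$ vertices;
\item if $h\le1$ on $R$, then at least $\delta-O(1)$ vertices of $C$ have no neighbor in $R^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
The cut is stable. Otherwise, in Lemma~\ref{lem:stable} we would have $h_0(v)=O(1)$ by Lemma~\ref{lem:max}(a). Then $|F_0|\le\delta+O(1)$, contrary to Theorem~\ref{thm:all}(i). By Lemma~\ref{lem:max}(a) and (b), $F$ is therefore tame and $h\le2$.

We may assume that $\max_Lh=2$, so Lemma~\ref{lem:shore} applies to $L$. Let $n$ be the number of vertices of $B$ with $h=1$. Then $2|B|=|F|+n$, and a typical $x\in B$ has $\pi_x=2p+n$. The degree bound $\delta\le|B|-1+h(v)+p$ holds for every $v\in B$, and also for every hub if $L'=\emptyset$. It gives $2p+n\ge D+2-2h(v)$. Since $D\ge7$, we conclude that
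\begin{equation}\label{eq:pn}
\begin{aligned}
&2p+n\ge D&&\text{if }n\ge1\text{ or }L'=\emptyset,\\
&2p\ge D-2,\text{ and so }p\ge3,&&\text{if }n=0.
\end{aligned}
\end{equation}
In particular, $2p+n\ge6$.

Next we show that, for typical $x$,
\begin{equation}\label{eq:det}
Q_x(\one_Y)>4\ \text{ if }T'\ge1,\qquad Q_x(\one_Y)>7\ \text{ if }T'=1.
\end{equation}
Put $P=N(x)\cap L'$. Since $|\partial L'|\le T'\delta+O(1)$, Lemma~\ref{lem:max}(b) shows that each vertex of $L'$ has at most $T'$ neighbors outside $L'$. Apply \eqref{eq:id} to the cut $\partial L'$ at $x$. The two vertices of $Y$ have no neighbor in $L'$, so $Q_x(\one_P)\le4T'^2-2T'$. There is no edge between $Y$ and $P$. At most two vertices $z\in N_2(x)$ have neighbors in both sets, and they lie in the cluster $B$, so they have $k_z\ge\delta-O(1)$. By \eqref{eq:bil}, $Q_x(\one_Y,\one_P)=4T'-O(1/\delta)$. Hence $Q_x(\one_Y)\ge8T'/(2T'-1)-O(1/\delta)$. As $T'=O(1)$, this proves \eqref{eq:det}.

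\emph{Case 1: $h\le1$ on $R$.} For typical $x$, Lemma~\ref{lem:two} gives $\pi_x+\Lambda_x<10$ and $\pi_x\ge D-2$. This proves (a). By \eqref{eq:id}, $Q_x(\one_Y)\le10-6$, so $L'=\emptyset$ by \eqref{eq:det}. This proves (b). Now \eqref{eq:pn} gives $\pi_x\ge7$, so $\Lambda_x<3$, and Lemma~\ref{lem:two} yields $e(Y,R^\circ)\le1$. The sets $Y$ of distinct typical vertices are disjoint, so (c) follows.

\emph{Case 2: $\max_Rh=2$.} Define $p^*,n^*,R'$ for $R$ in the same way as $p,n,L'$. Choose a typical $x\in B$ whose two neighbors in $R$ are typical as well. The vertices of $R^\circ$ contribute $2p^*$ to $\Lambda_x$. Each vertex $z\in C$ with $h(z)=1$ has $d_Y(z)=2$ and $d_X(z)\le1$, so it contributes at least $1/3$. Put
\[
\Sigma=2p+n+2p^*+n^*/3.
\]
By \eqref{eq:id} and Lemma~\ref{lem:two}, $Q_x(\one_Y)\le16-\Sigma$ and $\Sigma<16$. The same holds with the shores exchanged.

Suppose that $D\ge12$. By \eqref{eq:pn}, $2p^*+n^*/3\ge4$, so $n\ge1$ would give $\Sigma\ge16$. Thus $n=0$, and likewise $n^*=0$. But then $p,p^*\ge5$ and $\Sigma\ge20$. This proves (a).

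If (b) fails, then $L'$ and $R'$ are non-empty. So $p,p^*\ge1$, and $\Sigma<12$ by \eqref{eq:det}. As $2p+n\ge6$, we get $p^*\le2$, and likewise $p\le2$. By \eqref{eq:pn}, both $2p+n$ and $2p^*+n^*$ are then at least $7$. The value $p^*=2$ would give $\Sigma\ge12$. So $p^*=1$, and likewise $p=1$. Now $T'=1$ and $Q_x(\one_Y)\le16-7-2=7$, contrary to \eqref{eq:det}.
\end{proof}

Part (a) is Theorem~\ref{thm:main}(i). Parts (a) and (b) show that the cut in Theorem~\ref{thm:main}(ii) is a matching. Part (c) shows that (M) holds for $k\le2\delta-7$. Indeed, for the cut $\partial S^\circ$ in (M), the shore $V\setminus S^\circ$ has $h\le1$, and each of its boundary vertices has a neighbor in its interior.

\subsection{The case \texorpdfstring{$t=1$}{t=1} up to \texorpdfstring{$2\delta-7$}{2 delta - 7} edges}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We know that $F$ is a matching with $k\le2\delta-7$ edges, that $|L^\circ|,|R^\circ|\ge3$, and that (M) holds. For $bc\in F$ with $b\in B$, put $p(b)=d_{L^\circ}(b)$ and $p^*(b)=d_{R^\circ}(c)$. Lemma~\ref{lem:match} gives $p+p^*\le3$. Exchanging the shores if necessary, we assume that
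\begin{equation}\label{eq:side}
\sum_{b\in B}p(b)\le\sum_{b\in B}p^*(b),\qquad\text{and hence}\qquad|\partial L^\circ|\le3\delta-11.
\end{equation}
Define $U$, $L'$ and $T'$ as before Lemma~\ref{lem:shore}. If $L'=\emptyset$, then $3\le|L^\circ|=O(1)$, and \eqref{eq:small} contradicts \eqref{eq:side}. So $L'\ne\emptyset$, and $\partial L'$ is a tame, hence nontrivial, cut. Moreover,
\begin{equation}\label{eq:hubs}
|\partial L^\circ|\ge|\partial L'|+|U|\delta-O(1).
\end{equation}
Since $|\partial L'|\ge\delta-1$, this gives $|U|\le2$. Let $r$ be the largest number of neighbors outside $L'$ of a vertex of $L'$. By Lemma~\ref{lem:max}(b), $r\le3$ and $T'$ is attained in $B$. In particular, $T'\le3$.

Suppose that $T'=1$. If $U=\emptyset$, then $|\partial L'|\le k$. Otherwise, each hub has at least $\delta-2$ neighbors in $B$ and at most one in $L'$, so $|\partial L'|\le3\delta-11-(\delta-3)=2\delta-8$. Every vertex of $B$ has a neighbor in $C$, which is not incident with $\partial L'$. By Proposition~\ref{prop:two}(c), $\partial L'$ is a matching, and Proposition~\ref{prop:cyl} completes the proof.

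It remains to exclude $T'\ge2$. Let $A=\{b\in B:d_{L'}(b)=T'\}$. For $b\in A$ with $bc\in F$, put $P=N(b)\cap L'$, and let $\pi'_b,\Lambda'_b$ refer to the cut $\partial L'$. Lemma~\ref{lem:match} gives $Q_b(\one_c,\one_P)=2T'$. Together with \eqref{eq:id}, this yields
\begin{equation}\label{eq:key}
\bigl(4-p(b)-p^*(b)\bigr)\bigl(T'^2+3T'r-\pi'_b-\Lambda'_b\bigr)\ge4T'^2.
\end{equation}
All terms of $\pi'_b$ are non-negative, and $c$ contributes $T'$. If $T'=3$, the left side is at most $33$, a contradiction. So $T'=2$.

\emph{Step 1: $B$ consists of two clusters.}
By Lemma~\ref{lem:max}(b), each vertex of $A$ has $O(1)$ neighbors outside $A$. So $|A|\ge\delta-O(1)$ and $|\partial A|=O(\delta)$. Since $p^*-p\le-1$ on $A$, \eqref{eq:side} gives $|B\setminus A|\ge|A|/3$. Form $A_1$ by adding to $A$ the $O(1)$ other vertices of $B$ that have more than half of their neighbors in $A$. Then $A_2=B\setminus A_1$ is non-empty. By Lemma~\ref{lem:max}(a), each vertex of $A_i$ has $O(1)$ neighbors outside $A_i$. As $|A_1|+|A_2|=k\le2\delta-7$, both sets are clusters.

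If $r\le2$, the second factor in \eqref{eq:key} is at most $14$, so $(p,p^*)=(2,0)$ on $A$. Then \eqref{eq:side} gives $\sum_{A_2}(3-2p)\ge2\delta-O(1)$, so at most $\delta/2+O(1)$ vertices of $A_2$ have $p\ge1$. A hub would have no neighbor in $A$, and hence $\delta-O(1)$ neighbors in $A_2$. Thus $U=\emptyset$. By Lemma~\ref{lem:max}(c), $p=0$ on $A_2$.

If $r=3$, then $|\partial L'|\ge3\delta-O(1)$, and \eqref{eq:hubs} again gives $U=\emptyset$. Now $p\le2$ on $A_1$ and $p\le1$ on $A_2$, while both sums in \eqref{eq:side} are at least $3\delta-O(1)$. So $(p,p^*)=(2,1)$ at almost all vertices of $A_1$, and $(p,p^*)=(1,2)$ at almost all vertices of $A_2$.

In both cases $L'=L^\circ$, and the cuts $\partial A_1$ and $\partial A_2$ are tame. By Lemma~\ref{lem:max}(c) and double counting, there is an integer $\ell$ such that every vertex of either cluster has at most $\ell$ neighbors in the other, with equality for almost all vertices. Hence
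\begin{equation}\label{eq:deg}
\delta\le d(b)\le|A_i|+\ell+p(b)\qquad(b\in A_i).
\end{equation}

\emph{Step 2: exclusion of $r\le2$.}
By \eqref{eq:deg}, $\delta\le|A_1|+\ell+2$ and $\delta\le|A_2|+\ell$. Adding these gives $\ell\ge3$. Take $b\in A$ with $\ell$ neighbors in $A_2$. Then $\pi'_b\ge2+2\ell$, and \eqref{eq:key} gives $2\ell+\Lambda'_b\le6$. So $\ell=3$ and $\Lambda'_b=0$. But then $|A_2|\ge\delta-3$, so $|\partial L'|\le2|A_1|\le2\delta-8$, and Lemma~\ref{lem:two} gives $\Lambda'_b\ge2$.

\emph{Step 3: exclusion of $r=3$.}
For almost all $b\in A_1$, the partner $c$ satisfies $\alpha(b)=2$ and $\alpha(c)=1$, so $d(c)=d(b)-1$. Thus \eqref{eq:deg} gives $\delta\le|A_i|+\ell+1$ for both $i$. It follows that $\ell\ge3$ and $|A_1|\le\delta-6+\ell$. For almost all $b\in A_1$ we have $\pi'_b\ge2+\ell$, and \eqref{eq:key} gives
\begin{equation}\label{eq:last}
\Lambda'_b\le4-\ell.
\end{equation}
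In particular, $\ell\in\{3,4\}$.

Lemma~\ref{lem:shore} applies to the shore $L'$ of $\partial L'$, so the boundary $Z$ of $L'$ is a cluster. If $Z\ne L'$, then almost all vertices of $Z$ have a neighbor in $L'\setminus Z$. For almost all $b\in A_1$ this gives $\Lambda'_b\ge e(P,L'\setminus Z)\ge2$, contrary to \eqref{eq:last}. So $Z=L'$. By \eqref{eq:small} and \eqref{eq:side}, $|Z|\ge\delta-1$. Therefore
\[
\sum_{z\in Z}\bigl(2-d_{A_1}(z)\bigr)\ge2(\delta-1)-2|A_1|\ge10-2\ell.
\]
Choose a set $Z_0\subseteq Z$ of at most four vertices, each with $d_{A_1}\le1$, over which this sum is still at least $10-2\ell$. For almost all $b\in A_1$, the set $P$ is disjoint from $Z_0$ and completely joined to it, and no neighbor of $b$ in $A_2$ is adjacent to $Z_0$. Each $z\in Z_0$ then has two neighbors in $P$ and at most $d_{A_1}(z)$ in $N(b)\setminus P$. So it contributes at least $(2-d_{A_1}(z))/3$ to $\Lambda'_b$. Hence $\Lambda'_b\ge(10-2\ell)/3>4-\ell$, again contrary to \eqref{eq:last}.
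\end{proof}

\subsection{Regular graphs}

We prove the forward direction of Corollary~\ref{cor:regular}. Every nontrivial cut with at most $\delta$ edges is a matching, by Theorem~\ref{thm:all}(i). On each of its edges $bc$, regularity and Lemma~\ref{lem:match} give $\alpha(b)=\alpha(c)\le1$.

Suppose that some cut has $\delta-1$ edges. It is nontrivial, and each $b\in B$ has a neighbor in $L^\circ$, which is its only free neighbor. So $B$ is a clique and $\partial L^\circ$ again has $\delta-1$ edges. Iterating in both shores gives $G\cong P_\Z\cart K_{\delta-1}$.

Otherwise, every cut has at least $\delta$ edges. Let $F$ be a nontrivial cut with $\delta$ edges. If $L^\circ=\emptyset$, then $L$ induces $K_\delta$. If $L^\circ\ne\emptyset$, then every $b\in B$ has exactly one neighbor in $L^\circ$, and all its neighbors in $B$ are paired. In that case $G[B]$ is a cocktail party graph, which $F$ maps into $G[C]$. Moreover, either $L^\circ$ is a single vertex or $\partial L^\circ$ is another nontrivial cut with $\delta$ edges. If both interiors are empty, then $G\cong K_2\cart K_\delta$. If not, iteration in both shores gives a capped cylinder over the cocktail party graph.

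\subsection{Verification of the examples}

Cayley graphs of abelian groups have non-negative Bakry--\'Emery curvature \cite{KKRT}. We also use one estimate. Suppose that $d(x)\le\delta+1$, and that $X\subseteq N(x)$ has at least $\delta-1$ vertices and induces a complete graph minus a matching. Suppose also that $d_{N_2(x)}\le2$ on $X$. The non-zero Laplacian eigenvalues of $G[X]$ are at least $|X|-2$. Splitting $u\in\R^X$ into a constant and a vector of sum zero in \eqref{eq:Q} gives, for $\delta\ge5$,
\begin{equation}\label{eq:stiff}
Q_x(u)\ge(\delta-2)\|u\|^2\qquad(u\in\R^X).
\end{equation}

\emph{Sharpness of Theorem~\ref{thm:main}(i).}
Join two copies of $K_\delta$ by $11$ disjoint edges and by a cycle through the remaining vertices that alternates between the copies. The minimum degree is $\delta$. The joining edges form a nontrivial cut of size $2\delta-11$ that is not a matching. At each vertex $x$, estimate \eqref{eq:stiff} applies to the rest $X$ of its clique.

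If $Y=\{y\}$, then \eqref{eq:id} gives $Q_x(\one_y)=4+\frac23(\delta-11)$, and $|Q_x(\one_y,\one_v)|\le\frac23$ for $v\in X$. The Schur complement of the block indexed by $X$ is therefore $\frac23\delta-O(1)$.

If $Y=\{y_1,y_2\}$, then \eqref{eq:id} gives $Q_x(\one_Y)=16-11-\frac{11}3=\frac43$. For $w=\one_{y_1}-\one_{y_2}$, symmetry gives $Q_x(\one_Y,w)=0$, and
\[
Q_x(w)=Q_x(\one_Y)-8+16\,\omega(y_1,y_2)\ge4\delta-O(1).
\]
If $v\in X$ has $h(v)=2$ and no neighbor in $Y$, then $\omega(y_i,v)=\frac12$, so $Q_x(\one_{y_i},\one_v)=0$. The other $O(1)$ entries between $Y$ and $X$ are bounded. Taking the Schur complement thus changes the form on $\R^Y$ by $O(1/\delta)$. In both cases $Q_x$ is positive definite for large $\delta$.

\emph{Sharpness of Theorem~\ref{thm:main}(ii).}
Consider the Cayley graph of $\Z\times\Z_{\delta-3}$ with generators $\pm(1,0)$, $\pm(1,1)$ and all $(0,j)$ with $j\ne0$. It is $\delta$-regular, and the $2\delta-6$ edges between two consecutive layers separate two infinite shores. Every edge lies in a triangle, so the graph is not a capped cylinder. The same argument applies to the $8$-regular Cayley graph $P_\Z[K_3]$, which has such a cut with $9=2\cdot8-7$ edges.

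\emph{The graphs in Corollary~\ref{cor:regular}.}
Each has a nontrivial cut with at most $\delta$ edges, and the first two are Cayley graphs of abelian groups. Consider a $\delta$-regular capped cylinder over the cocktail party graph $H$. Each end layer is either completed to $K_\delta$ or entirely joined to an apex. At a vertex of an inner layer, $Q_x$ is the same as in $P_\Z\cart H$, which is a Cayley graph of an abelian group. At an apex, \eqref{eq:stiff} applies to all of $N(x)$. At a vertex $x$ of an end layer, let $y$ be its neighbor in the next layer and put $X=N(x)\setminus\{y\}$. By Lemma~\ref{lem:match}, $Q_x(\one_y)=2$, and $Q_x(\one_y,\one_v)$ is $2$ for one $v\in X$ and $0$ for the others. By \eqref{eq:stiff}, the Schur complement is at least $2-4/(\delta-2)>0$. This completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:regular}.

\end{document}
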